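\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title{Uniform localization without limit periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct almost periodic Schr\"odinger operators on $\ZZ$ which are not limit periodic and yet have a basis of uniformly exponentially localized eigenfunctions for every element of the hull. Any Diophantine frequency can be made to occur. The hull contains a circle of potentials whose operators are all unitarily equivalent to one limit periodic operator. As a consequence, the density of states does not determine whether a potential is limit periodic.
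\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is localization without exceptional phases. Let $T$ be the shift on $\ell^\infty(\ZZ)$. A bounded function $f:\ZZ\to\RR$ is \emph{almost periodic} if the closure $U$ of $\{T^nf:n\in\ZZ\}$, its \emph{hull}, is compact. It is \emph{limit periodic} if it can be approximated uniformly by periodic functions. Each $g\in U$ is the potential of an operator
$$
[H_gu](n)=u(n+1)+u(n-1)+g(n)u(n)\quad\text{in $\ell^2(\ZZ)$.}
$$
We call $f$ \emph{uniformly localized} if there are $C,c>0$ such that every $H_g$, $g\in U$, has an orthonormal basis of eigenfunctions $(\varphi_k)_{k\in\ZZ}$ with
$$
|\varphi_k(n)|\le Ce^{-c|n-k|}\quad\text{for all $n,k$.}
$$
This implies pure point spectrum for every $g$, and also exponential decay of $\langle\delta_n,e^{-itH_g}\delta_m\rangle$ in $|n-m|$, uniformly in $t$ and $g$.

\begin{theorem}\label{main}
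There is a uniformly localized almost periodic function which is not limit periodic.
\end{theorem}

The background to Theorem \ref{main} is the discovery of Jitomirskaya and Simon \cite{js} that, for even $f$, the operator $H_g$ has no eigenvalues when $g$ lies in a dense $G_\delta$ subset of $U$. Damanik and Killip \cite{dk} showed that the limit periodic case is special here. The criterion of \cite{js} can apply to the whole of a limit periodic hull, but in any other hull it applies only to a set of Haar measure zero. Much is now known about how small the exceptional set is. For analytic one-frequency potentials with Diophantine frequency, localization holds in the region of positive Lyapunov exponent outside a set of phases of Hausdorff dimension zero \cite{sup}; see \cite{amo} for the almost Mathieu operator. These results leave open when the exceptional set can be empty.

Uniform localization was studied by del Rio, Jitomirskaya, Last and Simon \cite{djls} and by Jitomirskaya \cite{j}, who showed that it fails in the standard models. It does occur for certain limit periodic potentials. This goes back to P\"oschel \cite{p}, and was established throughout the hull by Damanik and Gan \cite{dg}. Other examples with strong localization properties, such as those in \cite{ch,jk}, have discontinuous sampling functions and are not almost periodic in the present sense. To our knowledge, all previous almost periodic examples with pure point spectrum for every $g\in U$ are limit periodic.

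There is a reason for this. In P\"oschel's construction the eigenvalues are the values of a continuous function $E(x)$ along an orbit in a Cantor group. Suppose we add an irrational rotation, $\theta\mapsto\theta+\beta$, and obtain a continuous function $E(x,\theta)$. If it depends on $\theta$, then for suitable $x$ and $k\ne0$ the difference $E(x+k,\theta+k\beta)-E(x,\theta)$ changes sign as $\theta$ varies. At a zero there is a double eigenvalue, which is impossible in one dimension. So the potential has to vary with $\theta$ while every eigenvalue stays fixed. Periodic potentials on $\ZZ$ admit no such deformations, as their isospectral sets are finite \cite{ka}. We show that limit periodic ones do. Recall that $\alpha$ is \emph{Diophantine} if $\operatorname{dist}(m\alpha,\ZZ)\ge c|m|^{-A}$ for some $c,A>0$ and all integers $m\neq0$. Write $\TT=\RR/\ZZ$.

\begin{theorem}\label{circle}
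Let $\alpha$ be Diophantine. There are a limit periodic function $f^\circ$ and a function $v:\ZZ\times\TT\to\RR$, limit periodic in the first variable and real analytic in the second, such that the potentials $f_\theta(n)=v(n,\theta+n\alpha)$, $\theta\in\TT$, have the following properties.
\begin{itemize}
\item[(a)] They are distinct elements of one almost periodic hull, and none of them is limit periodic.
\item[(b)] They are uniformly localized.
\item[(c)] Every $H_{f_\theta}$ is unitarily equivalent to $H_{f^\circ}$.
\end{itemize}
\end{theorem}

Theorem \ref{circle} contains Theorem \ref{main}. The potentials have infinitely many rational frequencies besides $\alpha$, so they are not quasi-periodic, and we make no claim about connected hulls. The construction also shows that the frequency $\alpha$ leaves no trace in the averaged spectral quantities.

\begin{theorem}\label{ids}
The potentials $f_\theta$ and $f^\circ$ of Theorem \ref{circle} have the same integrated density of states and the same Lyapunov exponent at every energy.
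\end{theorem}

The proof starts from a localized limit periodic operator whose eigenfunctions are shared almost equally between two neighboring sites. We deform it through isospectral Jacobi matrices, with one parameter for each eigenvalue. The condition that all off-diagonal entries remain equal to $1$ is then a nonlinear difference equation of infinite range. This equation has a variational structure and an elliptic equilibrium, and a KAM argument gives a circle of solutions near that equilibrium.

Several of the tools are adapted from earlier work. The diagonalization in a Banach algebra is a variant of the method of \cite{p}. The description of Toda flows by $QR$ factorization is due to Symes \cite{sy}; see also \cite{dnt}. Lemma \ref{iso} is a form of the classical fact that these flows are in involution. The Newton step uses the moving frame of \cite{lgjv}, and KAM theory for variational problems of long range was developed in \cite{ll}. We prove all that we need.

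The plan is as follows. Section 2 introduces the Banach algebras in which we work. Section 3 constructs the limit periodic operator and Section 4 its deformations. Section 5 contains the KAM argument and the proofs of Theorems \ref{circle} and \ref{ids}.

\section{Preliminaries}

Fix a Diophantine $\alpha$, and put $\beta=2\alpha$ and $p=101$. Constants, including those implicit in $O(\cdot)$, depend only on $\alpha$. Let $\ZZ_p$ be the group of $p$-adic integers $x=\sum_{j\ge0}x_jp^j$, $0\le x_j<p$, and let $G=\ZZ_p\times\TT$ with normalized Haar measure. Translation by $(1,\beta)$ is minimal and uniquely ergodic on $G$. For functions on $G$ we write
$$
[S\phi](x,\theta)=\phi(x+1,\theta+\beta),\qquad \langle\phi,\psi\rangle=\int_G\phi\psi .
$$
The pairing is bilinear, and it is extended to pairs of functions by summing over components.

For a character $\chi\ne1$ of $\ZZ_p$, let $|\chi|$ be the square root of its order, and set $|1|=0$. Since $|\chi\chi'|\le\max(|\chi|,|\chi'|)$, the norm
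$$
\|\phi\|_\rho=\sum_{\chi,m}|\widehat\phi(\chi,m)|\,e^{\rho(|\chi|+|m|)},\qquad 0\le\rho\le1,
$$
defines a translation invariant Banach algebra $A_\rho$ of functions on $G$. Let $\cG\phi$ be the solution of $S\psi-\psi=\phi-\int_G\phi$ with mean zero. If $\chi$ has order $P$ and $m\ne0$, then $|\chi(1)e^{2\pi im\beta}-1|\ge P^{-1}|e^{2\pi iPm\beta}-1|$. For $m=0$ and $\chi\neq1$ the left side is at least $4/P$. The Diophantine condition therefore gives
\begin{equation}\label{loss}
\|\partial_\theta\phi\|_{\rho-\delta}+\|\cG\phi\|_{\rho-\delta}\le C\delta^{-C}\|\phi\|_\rho,\qquad 0<\delta\le\rho .
\end{equation}

We need a second algebra, of functions of $x$ alone. Put $s_j=\exp(-p^{3j/4})$ and
$$
[\phi]=\sup_{j\ge1}\,s_j^{-1}\sup\{|\phi(x)-\phi(y)|:x\equiv y \bmod p^j\},
$$
and let $\Lambda$ be the translation invariant Banach algebra with norm $\|\phi\|_\infty+[\phi]$. Functions of $x_0$ have $[\phi]=0$. If $\chi$ has order $p^{j+1}$, $j\ge1$, then $|\widehat\phi(\chi)|\le s_j[\phi]$. Summing shows that $\Lambda$ is continuously embedded in $A_1$. The function $h(x)=\sum_{j\ge1}s_jx_j$ lies in $\Lambda$. Since $p\sum_{i>j}s_i\le s_j/4$, it satisfies
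\begin{equation}\label{distal}
|h(x+k)-h(x)|\ge\tfrac34s_j\quad\text{for $k\in p^j\ZZ\setminus p^{j+1}\ZZ$, $j\ge1$.}
\end{equation}

Let $B$ be one of these algebras and let $r\ge1$. We denote by $\cM(B,r)$ the Banach algebra of operators
$$
M=\sum_{k\in\ZZ}M_kS^k,\qquad \|M\|=\sum_kr^{|k|}\|M_k\|<\infty,
$$
where $M_k$ is a $2\times2$ matrix over $B$ and $\|M_k\|$ is the sum of the norms of its entries. We call $k$ the \emph{range} of the term $M_kS^k$. The action of $M$ on pairs of functions on $G$ determines the $M_k$, because the translation has no periodic points. The transpose with respect to $\langle\cdot,\cdot\rangle$ is $M^\top=\sum S^{-k}M_k^\top$, and $\tr M=\int_G\operatorname{Tr}M_0$ is a trace. The entrywise product $M\circ M'$ obeys $\|M\circ M'\|\le\|M\|\|M'\|$. The analogous algebra with scalar coefficients is $\cD(B,r)$. We abbreviate $\cM_\rho=\cM(A_\rho,e)$ and $\cD_\rho=\cD(A_\rho,e)$, and put
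$$
L_0=S+S^{-1}-2\cos2\pi\beta .
$$

Divide $\ZZ$ into cells $\{2m,2m+1\}$. For $\omega\in G$, let $M^\omega$ be the matrix on $\ell^2(\ZZ)$ whose block in position $(m,m+k)$ is $M_k(\omega+m(1,\beta))$. The map $M\mapsto M^\omega$ preserves products and transposes, and
\begin{equation}\label{decay}
|M^\omega(n,n')|\le C\|M\|e^{-|n-n'|/2}\quad\text{for $M\in\cM_\rho$.}
\end{equation}
Words such as diagonal, triangular and column refer to these matrices, and we usually omit $\omega$. In the same way, a pair of functions $t=(t_0,t_1)$ gives a sequence $t(2m+i)=t_i(\omega+m(1,\beta))$ and a diagonal matrix $\diag t$.

\begin{lemma}\label{block}
Let $\Pi$ be a projection on $\cM(B,r)$ which commutes with transposition and acts by setting certain entries of the coefficients to zero. Let $\mathcal A$ be a closed subalgebra invariant under $\Pi$ and transposition. Suppose $D=\Pi D\in\mathcal A$ is diagonal and $X\mapsto[D,X]$ maps $\mathcal A\cap\ker\Pi$ bijectively onto itself, with inverse of norm at most $\Gamma$. Let $N\in\mathcal A$ be symmetric and put $N^\perp=N-\Pi N$. If $\Gamma\|N\|$ is less than a small absolute constant, there is an antisymmetric $X\in\mathcal A\cap\ker\Pi$ with
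\begin{gather*}
e^{-X}(D+N)e^X=D+\Pi N+N',\qquad \Pi N'=N',\\
\|X\|\le C\Gamma\|N^\perp\|,\qquad \|[D,X]+N^\perp\|+\|N'\|\le C\Gamma\|N\|\|N^\perp\| .
\end{gather*}
\end{lemma}

\noindent{\it Proof.} Take $Y=[D,X]$ as the unknown. It is symmetric exactly when $X$ is antisymmetric. We have $e^{-X}(D+N)e^X=D+N+Y+F(Y)$, where
$$
F(Y)=e^{-X}Ne^X-N+\int_0^1\big(e^{-sX}Ye^{sX}-Y\big)\,ds .
$$
On the ball $\|Y\|\le2\|N^\perp\|$, the map $F$ is bounded by $C\Gamma\|N\|\|N^\perp\|$ and has Lipschitz constant $C\Gamma\|N\|$. Solve $Y=-N^\perp-(1-\Pi)F(Y)$ by iteration from $Y=0$, and set $N'=\Pi F(Y)$.\hfill$\Box$

\medskip
As $X$ is the limit of an explicit iteration, it does not depend on which admissible norm is used. It is holomorphic in any parameters on which the data depend holomorphically, and it is real for real data. The same remarks apply to our later uses of the contraction principle and the implicit function theorem.

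\section{A limit periodic operator}

Define functions of $x_0$ by
$$
\ell(x)=-x_0,\qquad \Delta=S\ell-\ell,\qquad
\kappa(x)=\begin{cases}10^3,&x_0\text{ even},\\-10^{-3},&x_0\text{ odd}.\end{cases}
$$
Then $\Delta=-1$ for $x_0<100$ and $\Delta=100$ for $x_0=100$, so that
\begin{equation}\label{gauge}
\kappa(x)\kappa(x+1)=\Delta(x)^3 .
\end{equation}
Let $\lambda=1/\eps$ be large, let $\zeta$ be a small number, and let $\gamma$ be a small function of $x_0$. Denote by $H^\circ\in\cM(\Lambda,r)$ the Schr\"odinger operator whose potential is the pair
$$
(\lambda\ell+\gamma+\zeta h,\ \lambda\ell-\gamma+\zeta h).
$$
Put $\Theta=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The parameter $\mu$ below will be used to adjust a frequency.

\begin{prop}\label{lp}
Let $\eps$ be small enough and let $\zeta=\eps^4$. For complex $|\mu|<1$ there are $\gamma$ and $W\in\cM(\Lambda,e)$, holomorphic in $\mu$ and real for real $\mu$, such that
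$$
W^\top=W^{-1},\qquad W=\Theta+O(\eps),\qquad W^\top H^\circ W\text{ is diagonal.}
$$
Moreover, if $(q_0,q_1)=(W\circ W)(u+w,u-w)$, then
\begin{equation}\label{lin}
\begin{aligned}
q_0+q_1&=\big(2+O(\eps^2)\big)u+O(\eps^3)w,\\
q_0-q_1&=O(\eps^2)u+\big(2\eps^3\kappa^{-1}(L_0+\mu)\kappa^{-1}+O(\eps^4)\big)w,
\end{aligned}
\end{equation}
where the error terms are elements of $\cD(\Lambda,e)$ with the indicated norms.
\end{prop}

\noindent{\it Proof. Step 1: Separating the sites within one period.}
For now let $\gamma$ and $\zeta$ be complex and lie in a fixed small neighborhood of $0$. We work in $\cM(\Lambda,r)$ with $e^2\le r\le\lambda^{1/4}$; the constants do not depend on $r$.

Write $H^\circ=\lambda\ell+N$, so that $\|N\|\le Cr$, and let $\Pi$ retain the terms with range in $p\ZZ$. On a term of range $k\notin p\ZZ$, the commutator with $\lambda\ell$ is multiplication by $\lambda(\ell(x)-\ell(x+k))$. So Lemma \ref{block} applies with $\Gamma=\eps$ and gives
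$$
X=\eps X'+O(\eps^2r^2),\qquad
e^{-X}H^\circ e^X=\lambda\ell+\begin{pmatrix}\gamma&1\\1&-\gamma\end{pmatrix}+\zeta h+O(\eps r^2).
$$
Here $X'=O(r)$ has non-zero entries only at $(2m+1,2m+2)$ and $(2m+2,2m+1)$. The conjugated operator lies in the subalgebra of elements with ranges in $p\ZZ$, and these commute with $\ell$.

Conjugation by $\Theta$ turns the displayed matrix into $\left(\begin{smallmatrix}1&\gamma\\\gamma&-1\end{smallmatrix}\right)$. Apply the lemma again in this subalgebra, with $D=\lambda\ell+\diag(1,-1)$, with $\Pi$ retaining the diagonal entries of each coefficient, and with $\Gamma=1/2$. We obtain $\widetilde X$ and $W_1=e^X\Theta e^{\widetilde X}$ such that
\begin{gather}
\widetilde X=\frac\gamma2\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O\big((|\gamma|+|\zeta|)|\gamma|+\eps r^2\big),\label{xt}\\
H_1:=W_1^\top H^\circ W_1=\lambda\ell+\diag(1,-1)+\zeta h+O(|\gamma|+\eps r^2),\label{h1}
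\end{gather}
where $|\gamma|$ is the maximum norm. The coefficients of $H_1$ are diagonal.

The terms of non-zero range in $H_1$ and in $e^{\widetilde X}$ have range at least $p$ in absolute value, and their total norm is bounded for $r=\lambda^{1/4}$. Hence it is $O(\eps^{25})$ for $r=e^2$. From now on we use $r=e^2$.

\smallskip
\noindent{\it Step 2: The choice of $\gamma$.}
Set $\zeta=0$. All coefficients are then functions of $x_0$, so pointwise bounds are bounds in $\Lambda$. We index such functions by the cell number $m$. Let $\varphi_{m,+}$ and $\varphi_{m,-}$ be the columns $2m$ and $2m+1$ of $W_1$, and put
$$
o_m(n)=\varphi_{m,+}(n)^2-\varphi_{m,-}(n)^2,\qquad y_m=o_m(2m)-o_m(2m+1).
$$
By \eqref{xt}, $y_m=2\gamma_m+O(|\gamma|^2+\eps)$, and $y$ is holomorphic in $\gamma$ on a fixed polydisc. Cauchy's estimate and the contraction principle give $\gamma=O(\eps)$, holomorphic in $\mu$, for which
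\begin{equation}\label{ychoice}
y=2\eps^3\kappa^{-2}(\mu-2\cos2\pi\beta).
\end{equation}

With this choice $W_1=\Theta+O(\eps)$. In particular, $\varphi_{m,\sigma}(n)^2=\frac12+O(\eps)$ for $n=2m,2m+1$ and $\sigma=\pm1$. The form of $X'$ shows that the entries of $W_1$ with $n\notin\{2m-1,\dots,2m+2\}$ make up an element of norm $O(\eps^2)$. Up to an error $O(\eps^{25})$, the vector $\varphi_{m,\sigma}$ solves the eigenvalue equation at an energy $\lambda\ell_m+\sigma+O(\eps)$. At the site $2m+2$ this equation reads
$$
\big(-\lambda\Delta_m+\sigma+O(\eps)\big)\varphi_{m,\sigma}(2m+2)=\varphi_{m,\sigma}(2m+1)+O(\eps^2).
$$
Together with the corresponding equation at $2m-1$, it gives
\begin{align*}
\varphi_{m,\sigma}(2m+2)^2&=\varphi_{m,\sigma}(2m+1)^2\,\eps^2\Delta_m^{-2}(1+2\sigma\eps/\Delta_m)+O(\eps^4),\\
\varphi_{m,\sigma}(2m-1)^2&=\varphi_{m,\sigma}(2m)^2\,\eps^2\Delta_{m-1}^{-2}(1-2\sigma\eps/\Delta_{m-1})+O(\eps^4).
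\end{align*}
Since $W_1^\top W_1=1$, we have $\sum_no_m(n)=0$. Hence $o_m(2m)+o_m(2m+1)=O(\eps^2)$, and by \eqref{ychoice} each summand is $O(\eps^2)$. The last display now yields
\begin{equation}\label{odd}
o_m(2m+2)=2\eps^3\Delta_m^{-3}+O(\eps^4),\qquad o_m(2m-1)=-2\eps^3\Delta_{m-1}^{-3}+O(\eps^4).
\end{equation}
Using $\sum_no_m(n)=0$ once more, we get $o_m(2m)+o_m(2m+1)=O(\eps^3)$.

The sequence $q=(W_1\circ W_1)(u+w,u-w)$ is
$$
q(n)=\sum_m\big(\varphi_{m,+}(n)^2+\varphi_{m,-}(n)^2\big)u_m+\sum_mo_m(n)w_m .
$$
In the first sum, the cell containing $n$ has coefficient $1+O(\eps^2)$ because $W_1W_1^\top=1$, and the other cells contribute $O(\eps^2)$. The second sum contributes $O(\eps^3)w$ to $q(2m)+q(2m+1)$. By \eqref{odd}, its contribution to $q(2m)-q(2m+1)$ is
$$
y_mw_m+2\eps^3\big(\Delta_m^{-3}w_{m+1}+\Delta_{m-1}^{-3}w_{m-1}\big)+O(\eps^4)w .
$$
In view of \eqref{gauge} and \eqref{ychoice}, this proves \eqref{lin} with $W_1|_{\zeta=0}$ in place of $W$.

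\smallskip
\noindent{\it Step 3: The longer periods.}
Keep $\gamma$ fixed. The Schwarz lemma in the variable $\zeta$, together with \eqref{h1}, gives
$$
H_1=H_1|_{\zeta=0}+\zeta h+O(|\zeta|\eps),\qquad W_1=W_1|_{\zeta=0}+O(|\zeta|).
$$
Now take $\zeta=\eps^4$ and put $r_j=\exp(1+2^{1-j})$. We construct operators $H_j=D_j+N_j$, $j\ge1$, with the following properties.
\begin{itemize}
\item[(i)] $D_j$ is diagonal, and both of its entries $d$ satisfy $[d-\zeta h]\le\zeta/4$.
\item[(ii)] $N_j$ has diagonal coefficients and ranges in $p^j\ZZ\setminus\{0\}$. Its norm with weight $r_j$ is at most the norm of $N_1$ with weight $r_1$, which is $O(\eps^{25})$.
\end{itemize}
These hold for $j=1$, even with $\zeta/8$ in (i).

Given $H_j$, we work with weight $r_{j+1}$ in the subalgebra of elements with diagonal coefficients and ranges in $p^j\ZZ$. The change of weight reduces the norm of $N_j$ by a factor of at least $\exp((p/2)^j)$, so that now
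$$
\|N_j\|\le\nu_j:=C\eps^{25}\exp\big(-(p/2)^j\big).
$$
Let $\Pi$ retain the ranges in $p^{j+1}\ZZ$. For $k\in p^j\ZZ\setminus p^{j+1}\ZZ$, (i) and \eqref{distal} give $|d(x)-d(x+k)|\ge\zeta s_j/2$. Also $[d]\le C\zeta$. So the reciprocal of this difference has norm at most $\Gamma_j=C\zeta^{-1}s_j^{-2}$ in $\Lambda$. Since $p/2>p^{3/4}$, we have $\sum_j\Gamma_j\nu_j=O(\eps^{21})$.

Lemma \ref{block} therefore gives $X_j$ with $\|X_j\|\le C\Gamma_j\nu_j$, and we set $H_{j+1}=e^{-X_j}H_je^{X_j}$. The difference $H_{j+1}-D_j$ has norm at most $2\|N_j\|$. This gives (ii) for $j+1$. It also gives (i), because $\sum\nu_j=O(\eps^{25})$.

The product $W=W_1e^{X_1}e^{X_2}\cdots$ converges in $\cM(\Lambda,e)$, uniformly in $\mu$, and $W^\top H^\circ W=\lim D_j$. Finally $W=W_1|_{\zeta=0}+O(\eps^4)$, so \eqref{lin} follows from Step 2.\hfill$\Box$

\section{Isospectral deformations}

Let $H^\circ$ and $W$ be as in Proposition \ref{lp}. In this section $\frac12\le\rho\le1$, and all bounds are uniform in $\rho$, $\mu$ and $\eps$.

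Every element of $\cM_\rho$ is uniquely the sum of an antisymmetric and an upper triangular element, and the two projections are bounded. By the inverse function theorem, every element near $1$ factors as $QR$, where $Q$ is the exponential of a small antisymmetric element and $R$ is the exponential of a small upper triangular one. For $t$ in a fixed small ball of $A_\rho^2$, we may thus define
$$
\exp\big(W(\diag t)W^\top\big)=QR,\qquad H(t)=Q^\top H^\circ Q .
$$
Write the diagonal of $R$ as $e^q$, with $q=q(t)\in A_\rho^2$ and $q(0)=0$.

As $QR$ commutes with $H^\circ$, we also have $H(t)=RH^\circ R^{-1}$. So $H(t)$ vanishes below the first subdiagonal, and its $(n+1,n)$ entry is
$$
a(n)=e^{q(n+1)-q(n)} .
$$
Being symmetric, $H(t)$ is tridiagonal. We denote its diagonal by $b=b(t)\in A_\rho^2$. If $t$ and $\mu$ are real and $q(t)=0$, then $H(t)$ is a Schr\"odinger operator with potential $b$. In all cases
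\begin{equation}\label{conj}
P^\top H(t)P=W^\top H^\circ W,\qquad\text{where } P=Q^\top W,\quad P^\top=P^{-1} .
\end{equation}

Let a dot denote the derivative in a direction $\dot t\in A_\rho^2$. The element $Y=P(\diag\dot t)P^\top$ is symmetric and commutes with $H=H(t)$. Differentiating the factorization gives
$$
Y=B+Z,\qquad B=Q^\top\dot Q,\qquad Z=\dot RR^{-1},\qquad \dot H=[H,B],
$$
with $B$ antisymmetric and $Z$ upper triangular. Therefore
\begin{equation}\label{var}
\dot q(n)=Y(n,n),\qquad \dot b(n)=2a(n)Y(n+1,n)-2a(n-1)Y(n,n-1).
\end{equation}
Since $Y(n,n')=\sum_kP(n,k)P(n',k)\dot t(k)$, the differentials of $q$ and $b$ are elements of $\cM_\rho$. They are bounded and holomorphic in $(t,\mu)$. At $t=0$ the differential of $q$ is $W\circ W$.

\begin{lemma}\label{iso}
For any two directions $\dot t^1,\dot t^2$ we have $\langle\dot q^1,\dot b^2\rangle=\langle\dot q^2,\dot b^1\rangle$.
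\end{lemma}

\noindent{\it Proof.} The commutator $[Z^1,Z^2]$ is strictly upper triangular. Since $Z^i(n,n)=\dot q^i(n)$ and $Z^i(n,n+1)=2Y^i(n+1,n)$, its $(n,n+1)$ entry is
$$
2Y^2(n+1,n)\big(\dot q^1(n)-\dot q^1(n+1)\big)-2Y^1(n+1,n)\big(\dot q^2(n)-\dot q^2(n+1)\big).
$$
Multiply by $a(n)$, sum over a cell and integrate over $G$. By \eqref{var} and translation invariance, the result is
$$
\tr\big(H[Z^1,Z^2]\big)=\langle\dot q^1,\dot b^2\rangle-\langle\dot q^2,\dot b^1\rangle .
$$
On the other hand, $\tr(H[Y^i,M])=\tr([H,Y^i]M)=0$ for every $M$. Substituting $Z^i=Y^i-B^i$ reduces the left side to $\tr(H[B^1,B^2])$. This vanishes because $H$ is symmetric and $[B^1,B^2]$ is antisymmetric.\hfill$\Box$

\medskip
Write $t=(u+w,u-w)$. By the first line of \eqref{lin} and the implicit function theorem, the equation $q_0+q_1=0$ has a holomorphic solution $u=u(w,\mu)$ for $w$ in a fixed small ball of $A_\rho$, with $u(0,\mu)=0$. Its differential in $w$ belongs to $\cD_\rho$ and is $O(\eps^3)$ at $w=0$. Along this solution, define
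$$
\Phi(w)=q_0-q_1,\qquad \Psi(w)=b_0-b_1 .
$$
It remains to solve $\Phi(w)=0$ with $w$ depending on $\theta$.

The differentials $\Phi'(w)$ and $\Psi'(w)$ are bounded holomorphic functions with values in $\cD_\rho$. We claim that
\begin{equation}\label{diffs}
\begin{aligned}
\Phi'(w)&=2\eps^3\kappa^{-1}(L_0+\mu)\kappa^{-1}+O(\eps^4+\|w\|_\rho),\\
\Psi'(w)&=4+O(\eps+\|w\|_\rho).
\end{aligned}
\end{equation}
By the Schwarz lemma it suffices to check this at $w=0$. The first line then follows from \eqref{lin}. For the second, use \eqref{var} with $a=1$ and $P=\Theta+O(\eps)$. Since $\Theta\diag(\dot u+\dot w,\dot u-\dot w)\Theta^\top$ has off-diagonal entries $\dot w$, we get $\dot b=(2\dot w,-2\dot w)$ up to an operator of norm $O(\eps)$.

\begin{lemma}\label{exact}
The operator $\Psi'(w)^\top\Phi'(w)$ is symmetric. If $\partial_\theta w\in A_\rho$, then
$$
\langle\Phi(w),\Psi'(w)\partial_\theta w\rangle=0 .
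$$
\end{lemma}

\noindent{\it Proof.} Along $q_0+q_1=0$ we have $\langle\dot q^1,\dot b^2\rangle=\frac12\langle\Phi'\dot w^1,\Psi'\dot w^2\rangle$. So the first claim is Lemma \ref{iso}.

Because $H^\circ$ and $W$ do not depend on $\theta$, the maps $\Phi$ and $\Psi$ commute with translations in $\theta$. Hence $\partial_\theta\Phi(w)=\Phi'(w)\partial_\theta w$, and likewise for $\Psi$. Put $I(s)=\langle\Phi(sw),\partial_\theta\Psi(sw)\rangle$. Then $I(0)=0$, and an integration by parts in $\theta$ gives
$$
I'(s)=s\langle\Phi'w,\Psi'\partial_\theta w\rangle-s\langle\Phi'\partial_\theta w,\Psi'w\rangle=0,
$$
with the differentials taken at $sw$. Thus $I(1)=0$.\hfill$\Box$

\section{The circle of solutions}

In this section we solve $\Phi(w)=0$ and prove Theorems \ref{circle} and \ref{ids}. The first step is to reduce a difference operator of infinite range to one of second order.

\begin{lemma}\label{factor}
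If $N\in\cD_\rho$ is symmetric and sufficiently small, then
$$
L_0+N=M^\top JM,\qquad J=aS+S^{-1}a+d,
$$
where $M-1\in\cD_\rho$ and $a-1,\ d+2\cos2\pi\beta\in A_\rho$ have norm $O(\|N\|)$. The constants are independent of $\rho$, and $M,a,d$ are real if $N$ is.
\end{lemma}

\noindent{\it Proof.} Let $c_j=\sin(2\pi(j+1)\beta)/\sin2\pi\beta$, a bounded sequence. By induction on $k\ge1$,
$$
S^k=\Big(\sum_{j=0}^{k-1}c_{k-1-j}S^j\Big)L_0+c_k-c_{k-1}S^{-1},
$$
and the same holds with $S$ and $S^{-1}$ interchanged. The sum in parentheses has norm at most $Ce^k$. Applying this to each term of $N$, we can write $N=N_1L_0+N_2$, where $N_2$ has ranges in $\{-1,0,1\}$ and $N_1,N_2$ are bounded linear functions of $N$. Averaging with the transpose gives
$$
N=M_1^\top L_0+L_0M_1+J_1,\qquad M_1=\tfrac12N_1^\top,\quad J_1=\tfrac12(N_2+N_2^\top).
$$
Hence $(1+M_1)^\top(L_0+J_1)(1+M_1)=L_0+N+\mathcal Q(N)$, where $\mathcal Q$ is a polynomial map of the symmetric elements that vanishes to second order at $0$. The map $N\mapsto N+\mathcal Q(N)$ is invertible near $0$ by the contraction principle.\hfill$\Box$

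\medskip
Let $z_0=\cos2\pi\theta$, so that $L_0z_0=L_0\partial_\theta z_0=0$. Let $\Omega_\rho$ be the set of $(z,\mu)$ with $\|z-z_0\|_\rho<1$ and $|\mu|<1$.

\begin{prop}\label{kam}
Suppose that $F:\Omega_\rho\to A_\rho$ and $L,K:\Omega_\rho\to\cD_\rho$ are holomorphic for each $\rho\in[\frac12,1]$, compatible for different $\rho$, and real at real points. Assume the following on $\Omega_\rho$.
\begin{itemize}
\item[(a)] $L$ is the differential of $F$ in $z$, and $F$ commutes with translations in $\theta$.
\item[(b)] $F-(L_0+\mu)z$, $L-L_0-\mu$ and $K-1$ have norm at most $\eta$.
\item[(c)] $K^\top L$ is symmetric, and $\langle F,K\partial_\theta z\rangle=0$ whenever $\partial_\theta z\in A_\rho$.
\end{itemize}
If $\eta$ is small enough, depending only on $\alpha$, then $F$ has a real zero $(z,\mu)$ with $\|z-z_0\|_{1/2}+|\mu|\le C\eta$.
\end{prop}

\noindent{\it Proof.} We use Newton's method. Let $\eta_1\ge\eta$ be a small constant depending only on $\alpha$. Suppose that $(z,\mu)$ is real and
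\begin{equation}\label{near}
\|z-z_0\|_\rho+\|\partial_\theta(z-z_0)\|_\rho+|\mu|\le\eta_1 .
\end{equation}
Put $E=F(z,\mu)$ and $\tau=\|E\|_\rho$, and let $\delta>0$ satisfy $\rho-4\delta\ge\frac12$. We shall find real $\xi$ and $\nu$ with
\begin{equation}\label{step}
\begin{gathered}
\|\xi\|_{\rho-4\delta}+\|\partial_\theta\xi\|_{\rho-4\delta}+|\nu|\le C\delta^{-C}\tau,\\
\|E+L\xi+\nu\partial_\mu F\|_{\rho-4\delta}\le C\delta^{-C}\tau^2 .
\end{gathered}
\end{equation}
Below, $O(\eta_1)$ refers to the norm with index $\rho$.

By Lemma \ref{factor}, $K^\top L=M^\top JM$ with $M=1+O(\eta_1)$ and $J=L_0+O(\eta_1)$. Put $V=(M^\top)^{-1}K^\top$, so that $VL=JM$, and define
$$
\phi=M\partial_\theta z,\qquad g_0=-VE,\qquad g_1=-V\partial_\mu F .
$$
Then $\phi=\partial_\theta z_0+O(\eta_1)$, and $g_1=-z_0+O(\eta_1)$ by Cauchy's estimate. By (a), $J\phi=V\partial_\theta E$, so
\begin{equation}\label{kernel}
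\|J\phi\|_{\rho-\delta}\le C\delta^{-C}\tau .
\end{equation}
The identity in (c) and its derivative in $\mu$ give
\begin{equation}\label{means}
\langle\phi,g_0\rangle=0,\qquad \langle\phi,g_1\rangle=\langle(\partial_\mu K)\partial_\theta z,E\rangle=O(\tau).
\end{equation}
For $\xi=M^{-1}\psi$, we have $V(E+L\xi+\nu\partial_\mu F)=J\psi-g$, where $g=g_0+\nu g_1$. So our task is to solve $J\psi=g$ approximately.

We pass to a first order system, with the transfer matrix
$$
\mathbf A=\begin{pmatrix}-d/a&-1/a\\a&0\end{pmatrix},\qquad\det\mathbf A=1 .
$$
If a vector function $\mathbf x=(\psi,\psi')$ satisfies
\begin{equation}\label{system}
S\mathbf x-\mathbf A\mathbf x=(g/a,0)+(R_1,R_2),
\end{equation}
then $J\psi-g=aR_1-S^{-1}R_2$. The vector $\mathbf p=(\phi,S^{-1}(a\phi))$ satisfies $S\mathbf p-\mathbf A\mathbf p=(J\phi/a,0)$. Put $\mathbf n=(z_0,S^{-1}z_0)$. A direct computation gives
$$
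\varpi:=\det(\mathbf p,\mathbf n)=\varpi_0+O(\eta_1),\qquad \varpi_0=-2\pi\sin2\pi\beta\ne0 .
$$
So the matrix $\mathbf P$ with columns $\mathbf p$ and $\mathbf n/\varpi$ has entries bounded in $A_\rho$ and determinant $1$. We claim that
\begin{equation}\label{frame}
(S\mathbf P)^{-1}\mathbf A\mathbf P=\begin{pmatrix}1&\vartheta\\0&1\end{pmatrix}+\mathbf E,\qquad
\vartheta=O(\eta_1),\quad\|\mathbf E\|_{\rho-\delta}\le C\delta^{-C}\tau,
\end{equation}
where $\vartheta$ is the upper right entry of the left side. The first column is correct by \eqref{kernel}. The lower right entry is then correct because the determinant is $1$. The bound on $\vartheta$ holds because $L_0z_0=0$ implies $\mathbf A\mathbf n=S\mathbf n+O(\eta_1)$.

Substitute $\mathbf x=\mathbf P\mathbf y$ in \eqref{system}, and drop $\mathbf E$ and the remainders. We arrive at
\begin{equation}\label{triang}
Sy_1-y_1=\vartheta y_2+\phi^*g,\qquad Sy_2-y_2=-\phi g,
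\end{equation}
where $\phi^*=z_0/(aS\varpi)=z_0/\varpi_0+O(\eta_1)$. Set $y_2=-\cG(\phi g)$. The mean of $\vartheta y_2+\phi^*g$ is an affine function of $\nu$. By \eqref{loss}, used with $\delta=\rho$, its constant term is $O(\tau)$ and its slope is
$$
\langle\phi^*,g_1\rangle-\langle\vartheta,\cG(\phi g_1)\rangle=-\frac1{2\varpi_0}+O(\eta_1).
$$
So this mean vanishes for some $\nu=O(\tau)$. With that choice, set $y_1=\cG(\vartheta y_2+\phi^*g)$. Then $\|\mathbf y\|_{\rho-2\delta}\le C\delta^{-C}\tau$.

The first equation in \eqref{triang} holds exactly. By \eqref{means}, the second holds up to the constant $\nu\langle\phi,g_1\rangle=O(\tau^2)$. Taking \eqref{frame} into account, $\mathbf x=\mathbf P\mathbf y$ satisfies \eqref{system} with $\|R_i\|_{\rho-2\delta}\le C\delta^{-C}\tau^2$. Now \eqref{step} follows, with one more use of \eqref{loss} for $\partial_\theta\xi$.

Provided $\|\xi\|_{\rho-4\delta}+|\nu|\le\frac14$, Cauchy's estimate for the second order Taylor remainder and \eqref{step} give
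$$
\|F(z+\xi,\mu+\nu)\|_{\rho-4\delta}\le C\delta^{-C}\tau^2 .
$$
Start from $(z_0,0)$ and $\rho=1$, where $\tau_0\le\eta$, and iterate with $\delta_n=2^{-n-4}$, $n\ge0$. The total loss in $\rho$ is $\frac12$, and $\tau_{n+1}\le C2^{Cn}\tau_n^2$. For small $\eta$ the $\tau_n$ tend to zero superexponentially and the corrections sum to at most $C\eta\le\eta_1$. Thus \eqref{near} holds at every step, and the iterates converge in $A_{1/2}\times\RR$ to a zero of $F$.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{circle}.} With $w=\eps^4\kappa z$, define
$$
F=\frac{\kappa\,\Phi(w)}{2\eps^7},\qquad L=\frac{\kappa\,\Phi'(w)\,\kappa}{2\eps^3},\qquad K=\frac{\kappa^{-1}\Psi'(w)\,\kappa}4 .
$$
These satisfy (a) of Proposition \ref{kam}. They satisfy (b) with $\eta=C\eps$, by \eqref{diffs} and $\Phi(0)=0$, and they satisfy (c) by Lemma \ref{exact}. Fix $\eps$ small. We obtain a real $\mu$ and a real $z=z_0+O(\eps)$ in $A_{1/2}$ with $\Phi(w)=0$. For the corresponding $t$ we have $q(t)=0$, so $H(t)$ is a Schr\"odinger operator with a real potential $b\in A_{1/2}^2$.

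Let $b^\omega$ be the sequence that $b$ defines at $\omega\in G$. Set $f_\theta=b^{(0,\theta)}$, and let $f^\circ$ be the potential of $H^\circ$ at $x=0$, which is limit periodic. Then $f_\theta(n)=v(n,\theta+n\alpha)$ with
$$
v(2m,\theta)=b_0(m,\theta),\qquad v(2m+1,\theta)=b_1(m,\theta-\alpha),
$$
and $v$ has the stated regularity. The map $\omega\mapsto b^\omega$ is continuous into $\ell^\infty(\ZZ)$, and $T^2b^\omega=b^{\omega+(1,\beta)}$. By minimality, each $f_\theta$ is almost periodic with hull
$$
U=\{b^\omega,\,Tb^\omega:\omega\in G\}.
$$

By \eqref{diffs},
$$
b_0-b_1=\Psi(0)+4\eps^4\kappa\cos2\pi\theta+O(\eps^5),
$$
and $\Psi(0)$ does not depend on $\theta$. Since $\int_G\kappa>0$, the number $c=\langle b_0-b_1,e^{-2\pi i\theta}\rangle$ is non-zero for small $\eps$. Unique ergodicity gives
$$
\lim_{N\to\infty}\frac1N\sum_{m=1}^N\big(f_\theta(2m)-f_\theta(2m+1)\big)e^{-2\pi im\beta}=c\,e^{2\pi i\theta}.
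$$
So the $f_\theta$ are distinct. As $\beta$ is irrational, this limit vanishes for every periodic function, and hence for every limit periodic one. This proves (a).

By \eqref{conj}, the columns of the real orthogonal matrix $P^\omega$ are an orthonormal basis of eigenfunctions of $H_{b^\omega}$. By \eqref{decay}, they obey $|P^\omega(n,k)|\le Ce^{-|n-k|/2}$ for every $\omega\in G$. Shifting by one site covers the rest of $U$, which proves (b). Finally, $H^\circ$ does not depend on $\theta$, so $H_{f_\theta}=(Q^{(0,\theta)})^\top H_{f^\circ}Q^{(0,\theta)}$. This is (c).\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{ids}.} By unique ergodicity, the $k$-th moments of the two density of states measures are $\frac12\tr H(t)^k$ and $\frac12\tr(H^\circ)^k$. These agree, because $H(t)=Q^{-1}H^\circ Q$ in $\cM_{1/2}$. Both measures have compact support, so they coincide. The Lyapunov exponents then coincide by the Thouless formula.\hfill$\Box$

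\end{document}
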